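\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\par\nobreak}
\newcommand{\done}{\hfill$\square$\par\medskip}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}

\title{The commutator of two arbitrary Negut operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergeron, Garsia, Leven and Xin reduced Negut's formula for the operators $Q_{m,n}$ to one commutator identity between two special Negut operators. Negut later computed the commutator of two Negut operators when one of them has width one. We compute it for any two. If one factor is $Q_{m,n}$, the answer is $M=(1-q)(1-t)$ times a signed sum of Negut operators, one for each crossing of a curve with a family of parallel lines. There is a similar rule for every operator $\bG_{km,kn}$. The general case is a finite sum over the chords of a lattice polygon. After division by $M$ its coefficients lie in $\ZZ[(qt)^{\pm1},q+t]$. They can also be chosen in $\QQ(qt)$, but not always in $\QQ[(qt)^{\pm1}]$. Finally, we find all pairs of Negut operators whose commutator is $M$ times a single Negut operator. The proofs are elementary, and they include a proof of the symmetrization identity that the four authors checked by computer for $m\le 7$.
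\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $\Lambda$ be the ring of symmetric functions over $\QQ(q,t)$, and put $\kappa=qt$ and $M=(1-q)(1-t)$. Everything in this paper is built from the operators
\begin{equation}\label{eq:Dk}
D_kF[X]=F[X+\tfrac Mz]\sum_{i\ge0}(-z)^ie_i[X]\,\Big|_{z^k}\qquad(k\in\ZZ).
\end{equation}
For plane vectors write $(a,b)\wedge(c,d)=ad-bc$. Bergeron, Garsia, Leven and Xin \cite{BGLX} start from $Q_{1,n}=D_n$ and set $Q_{v+w}=\frac1M[Q_v,Q_w]$ when $w\wedge v=1$. This defines $Q_{m,n}$ for all co-prime pairs with $m\ge1$. They then attach an operator $\bG_{km,kn}$ to each symmetric function $G$ of degree $k$.

Negut operators are conveniently indexed by curves. A \emph{curve} of \emph{degree} $(m,n)$ and \emph{width} $m\ge1$ is a piecewise linear path from $(0,0)$ to $(m,n)$ with three properties: it never moves left, it meets each of the vertical lines $x=0,1,\dots,m$ once, and it contains no lattice point except its ends. For $0<i<m$ let $(i,f_i)$ be the lowest lattice point above the curve in column $i$, and put $f_0=0$, $f_m=n$. We call the $f_i$ \emph{thresholds}, and we identify curves with equal thresholds. The \emph{Negut operator} of a curve $\gamma$ is
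\begin{equation}\label{eq:Dgamma}
D_\gamma=\sum_{g}\kappa^{\sum_i(g_i-f_i)}\,D_{g_1-g_0}D_{g_2-g_1}\cdots D_{g_m-g_{m-1}},
\end{equation}
summed over integer sequences with $g_0=0$, $g_m=n$ and all $g_i\ge f_i$. We also write $D_\gamma=D_{b_1,\dots,b_m}$, where $b_i=f_i-f_{i-1}$. Every $b\in\ZZ^m$ occurs. The \emph{straight} curve $\lambda_{m,n}$ is the segment from $(0,0)$ to $(m,n)$, bent slightly downwards, so that $f_i=\lceil in/m\rceil$. Its operator is the $\bN_{m,n}$ of \cite{BGLX}.

Negut's formula \cite{N1} says that $Q_{m,n}=\bN_{m,n}$ for co-prime pairs. It amounts to the identity
\begin{equation}\label{eq:source}
\tfrac1M[\bN_v,\bN_w]=\bN_{v+w}\qquad(w\wedge v=1).
\end{equation}
The main result of \cite{BGLX}, Theorem 3.3 there, converts \eqref{eq:source} into the vanishing of an explicit symmetrization. That paper verifies the vanishing by computer for $m\le7$ and also discusses the case $t=1/q$. Later Negut \cite{N2} expressed $\frac1M[D_a,D_{b_1,\dots,b_m}]$ as a signed sum of Negut operators. An algebraic proof is in \cite{BHMPS}, and a categorical counterpart is in \cite{GN}. The paper \cite{DIIP} realizes the Negut operators in the Dyck path algebra and commutes them with Theta operators. We know of no earlier formula for $[D_\gamma,D_\beta]$ with both curves arbitrary, and our purpose is to give one.

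The first step is easy to describe. Let $u$ be a co-prime pair. The \emph{$u$-lines} are the lines on which $p\wedge u\in\ZZ+\frac12$. They are parallel to $u$ and avoid the lattice. Draw a curve $\beta$ transverse to them, and give a crossing $x$ the sign $\epsilon(x)=1$ or $-1$ according as $p\wedge u$ increases or decreases there. Let $y_x\beta$ be the curve obtained by cutting $\beta$ at $x$ and inserting the vector $u$. We prove the \emph{crossing formula}
\begin{equation}\label{eq:intro}
[Q_u,D_\beta]=M\sum_x\epsilon(x)\,D_{y_x\beta}.
\end{equation}
For example, the segment from $(0,0)$ to $(2,1)$ crosses the $(5,4)$-lines at $\frac16$, $\frac12$ and $\frac56$ of its length. Inserting $(5,4)$ at each of these points gives
$$
\tfrac1M[Q_{5,4},Q_{2,1}]=D_{1,1,1,1,0,1,0}+D_{1,1,1,0,1,1,0}+D_{1,1,0,1,1,1,0}.
$$
Identity \eqref{eq:source} is the case of a straight curve with one crossing, and the formula of \cite{N2} is the case $u=(1,a)$. In Section 2 we prove \eqref{eq:intro} and extend it to all the operators $\bG_{km,kn}$.

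In Section 3 we remove the assumption that one curve is straight. Theorem 3.2 gives $\frac1M[D_\gamma,D_\beta]$ as an explicit finite sum, for all $\gamma$ and $\beta$. It shows that this operator is a combination of Negut operators with coefficients in $\ZZ[\kappa^{\pm1},M]$, and also one with coefficients in $\QQ(\kappa)$.

In view of \eqref{eq:intro}, one would hope for integer coefficients in general. Section 4 shows that this is false: even $\QQ[\kappa^{\pm1}]$ does not suffice. It also settles the exact range of identities of the shape \eqref{eq:source}. The operator $\frac1M[D_\gamma,D_\beta]$ is a single Negut operator only when \eqref{eq:intro} applies with a single crossing (Theorem 4.2).

Several ideas used here come from other work. Curves, and the relation \eqref{eq:skein} below, appear in Galashin and Lam \cite{GL}. They connect them with the double affine Hecke algebra through the skein theory of Morton and Samuelson \cite{MS2}. That model, with the modular symmetry of the elliptic Hall algebra \cite{BS}, makes \eqref{eq:intro} natural to expect, although our proof uses neither. For $t=1/q$ the commutators of straight closed curves on the torus were found in \cite{MS1}. The sum over crossings is the action of Goldman's Lie algebra \cite{Gol} studied by Kawazumi and Kuno \cite{KK}. The substitution in Proposition 2.1 is Kontsevich's noncommutative mutation \cite{Kon}, and we use it in the spirit of the five-term relation \cite{GM}. The convex hull argument of Section 3 is of the kind used to invert Harder--Narasimhan recursions.

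\section{Notation and auxiliary identities}

We use plethystic notation, with $\Omega[E]=\sum_kh_k[E]$. We write $\underline F$ for multiplication by $F$, and $\chi(\mathbf A)$ for the truth value of $\mathbf A$. The first coordinate of a vector $r$ is denoted by $|r|$. Put $M_k=(1-q^k)(1-t^k)$. We have
\begin{equation}\label{eq:psi}
\Omega[Mz]=1+M\psi(z),\qquad \psi(z)=\frac{z}{(1-z)(1-\kappa z)}=\sum_{j\ge1}\psi_jz^j,\qquad \psi_j=1+\kappa+\dots+\kappa^{j-1}.
\end{equation}
Since $D_k$ raises degrees by $k$, only terms with all $g_i\le n+d$ in \eqref{eq:Dgamma} act on a function of degree $d$. So $D_\gamma$ is well defined, and it kills that function if some $f_i$ exceeds $n+d$.

Let $\Pi$ be the fundamental group of the punctured torus $(\mathbb R^2\setminus\ZZ^2)/\ZZ^2$, based at $(0,-\varepsilon)$ for a very small $\varepsilon>0$. We regard a curve as an element of $\Pi$ by lowering its two ends by $\varepsilon$. Distinct curves give distinct elements. The product $\gamma\beta$ in $\Pi$ is the concatenation that passes just below the joining lattice point. The concatenation that passes just above it is $\gamma c\beta$, where $c$ is a small loop around the puncture.

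Let $\cF$ be the $\QQ(q,t)$-span of the curves, with a unit adjoined and with the associative product
$$
\gamma*\beta=\gamma\beta-\kappa\,\gamma c\beta .
$$
Extend $\gamma\mapsto D_\gamma$ to a linear map $\Gamma\mapsto D[\Gamma]$ on $\cF$. Splitting \eqref{eq:Dgamma} according to whether $g_i=f_i$ or $g_i>f_i$ at the joining column gives
$$
D[\Gamma*\Gamma']=D[\Gamma]\,D[\Gamma'].
$$
We can restate the product as follows. Let $0<i<m$, let $\gamma^+$ be $\gamma$ with $f_i$ raised by one, and let $\gamma',\gamma''$ be the two curves obtained by cutting the thresholds of $\gamma$ at $(i,f_i)$. Then
\begin{equation}\label{eq:skein}
\gamma-\kappa\gamma^+=\gamma'*\gamma''.
\end{equation}
By induction on the width, every curve is therefore a noncommutative polynomial in straight curves with coefficients in $\ZZ[\kappa^{\pm1}]$.

Next, attach to $\gamma$ the symmetric rational function
\begin{equation}\label{eq:Phi}
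\Phi[\gamma]=\sum_{\pi\in S_m}\pi\Big(\prod_{i=1}^mz_i^{-b_i}\prod_{i=1}^{m-1}\frac1{1-\kappa z_{i+1}/z_i}\prod_{1\le i<j\le m}\Omega[-Mz_j/z_i]\Big),
\end{equation}
and extend $\Phi$ linearly. The following consequence of the Stanton--Stembridge symmetrization trick is the only result on these operators that we quote. Our variables are numbered in the opposite order to those of \cite{BGLX}.

\head{Proposition 1.1 {\rm\cite[Proposition 1.2 and Theorem 2.1]{BGLX}}}
\emph{For a linear combination $\Gamma$ of curves, $D[\Gamma]=0$ if and only if $\Phi$ vanishes on each component of $\Gamma$ of fixed degree.}\medskip

Thus each operator identity below also says that an explicit rational function symmetrizes to zero.

By a \emph{direction} we mean a co-prime pair $u$ with $|u|\ge1$, or the pair $(0,1)$. Let $y_x^k\beta$ be $\beta$ with the vector $ku$ inserted at the crossing $x$, and set
\begin{equation}\label{eq:sigma}
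\sigma_{ku}\beta=\sum_x\epsilon(x)\,y_x^k\beta\qquad(k\ge1).
\end{equation}
This makes sense for any loop $\beta$, lifted to the plane.

\head{Proposition 1.2}
\emph{The map $\sigma_{ku}$ is a well defined derivation of the group algebra of $\Pi$, and $\sigma_{ku}c=0$. It induces a derivation of $(\cF,*)$.}

\head{Proof}
This is a special case of the construction in \cite{KK}. A generic homotopy changes the crossings only by creating or cancelling two consecutive crossings of opposite signs on one line. The short arc between them is homotopic to a segment of that line, so the two insertions are homotopic and cancel. The crossings of a product are those of its factors, which gives the Leibniz rule. The loop $c$ has no crossings, and an insertion into a curve is again a curve.\done

\head{Proposition 1.3}
\emph{Let $w,v$ be directions with $w\wedge v=1$, and put $u=v+w$. Then $\Pi$ is freely generated by two loops $W,V$ such that $\lambda_w=W$, $\lambda_u=VW$, $c=W^{-1}VWV^{-1}$ and}
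\begin{equation}\label{eq:basis}
\begin{aligned}
&\sigma_{kv}V=0,&&\sigma_{kw}W=0,&&\sigma_{ku}(VW)=0,\\
&\sigma_{kv}W=V^kW,\qquad&&\sigma_{kw}V=-VW^k,\qquad&&\sigma_{ku}V=-V(VW)^k.
\end{aligned}
\end{equation}

\head{Proof}
For $w=(1,0)$ and $v=(0,1)$, take for $W$ the horizontal loop, and for $V$ the upward loop passing just to the right of the puncture. In the first row of \eqref{eq:basis} there are no crossings. In the second row each loop has one crossing, and the insertion is the word shown.

In general, apply the linear map that sends $(1,0),(0,1)$ to $w,v$. It preserves the lattice and the product $\wedge$. It moves the base point to $-\varepsilon v$, and we slide it back to $(0,-\varepsilon)$ along a short segment. This segment stays below the lines $\mathbb Rw$ and $\mathbb Ru$ and creates no crossings.\done

The last auxiliary result reduces any crossing formula to curves of width one. We call an operator \emph{homogeneous} if it shifts all degrees by the same amount.

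\head{Proposition 1.4}
\emph{Let $T$ be a homogeneous operator and let $\sigma$ be a scalar multiple of $\sigma_{ku}$. If
$$
\cE(\Gamma)=[T,D[\Gamma]]-D[\sigma\Gamma]
$$
vanishes on all the curves $\lambda_{1,j}$, then it vanishes on $\cF$.}

\head{Proof}
We have $\cE(\Gamma*\Gamma')=\cE(\Gamma)D[\Gamma']+D[\Gamma]\cE(\Gamma')$. Let $\gamma$ have width at least two, and assume the claim for narrower curves. Let $\gamma_h$ be $\gamma$ with $f_1$ raised by $h$. By \eqref{eq:skein}, $\cE(\gamma)=\kappa^h\cE(\gamma_h)$ for all $h\ge0$. The curve $\gamma_h$, and each curve in $\sigma\gamma_h$, has a threshold exceeding its final height by at least $h$ minus a constant. So for any given $F$ we have $\cE(\gamma_h)F=0$ when $h$ is large.\done

\section{The action of the operators $\bG_{km,kn}$ on the Negut operators}

For a direction $u$ with $|u|\ge1$, define $\rho_{ku}\in\cF$ by the following identity in $(\cF,*)[[s]]$:
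$$
\sum_{k\ge1}\rho_{ku}\frac{s^k}k=\log\Big(1+\sum_{k\ge1}\lambda_{ku}s^k\Big).
$$
Put $P_{ku}=D[\rho_{ku}]$ and $\bN_u(s)=1+\sum_{k\ge1}\bN_{ku}s^k$. In particular $P_u=\bN_u$. For the vertical direction put $P_{0,k}=-\underline p_k$.

\head{Theorem 2.1}
\emph{For every direction $u$, every $k\ge1$ and every curve $\beta$,}
\begin{equation}\label{eq:cross}
[P_{ku},D_\beta]=M_k\,D[\sigma_{ku}\beta]=M_k\sum_x\epsilon(x)\,D_{y_x^k\beta}.
\end{equation}

Two cases follow quickly from Proposition 1.4. For $u=(0,1)$ we need $[D_j,\underline p_k]=M_kD_{j+k}$, which is immediate from \eqref{eq:Dk}. For $u=(1,a)$ and $k=1$ we need the commutator $[D_a,D_j]$, which is computed in the Appendix. Two propositions supply the other cases.

\head{Proposition 2.1}
\emph{Let $w,v$ be directions with $w\wedge v=1$, and put $u=v+w$. If \eqref{eq:cross} holds for $kw$ and for $v,2v,\dots,kv$, then it holds for $ku$.}

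\head{Proof}
Call a pair $(\Gamma,\delta)$ \emph{matched} if $[D[\Gamma],D[\Gamma']]=D[\delta\Gamma']$ for all $\Gamma'\in\cF$. By hypothesis $(\rho_{kw},M_k\sigma_{kw})$ is matched. If $(\Gamma,\delta)$ is matched and $j\le k$, the Jacobi identity with $P_{jv}$ shows that $(\sigma_{jv}\Gamma,[\sigma_{jv},\delta])$ is matched. Put
$$
\phi=\exp\Big(\sum_{j\ge1}(-1)^{j-1}\frac{s^j}j\sigma_{jv}\Big).
$$
It follows that the coefficient of $s^k$ in $(\phi\rho_{kw},\,M_k\phi\sigma_{kw}\phi^{-1})$ is a matched pair. We show that this pair is $(\rho_{ku},M_k\sigma_{ku})$.

By \eqref{eq:basis}, $\phi$ is the automorphism that fixes $V$ and sends $W$ to $W'=(1+sV)W$. The element $\rho_{kw}$ is a combination of words $Wc^{a_1}W\cdots c^{a_{k-1}}W$ with $a_i\in\{0,1\}$. Since $Wc=VWV^{-1}$, each of them has exactly $k$ letters $W$ and no letter $W^{-1}$. Taking the coefficient of $s^k$ therefore replaces every $W$ by $VW=\lambda_u$. This substitution fixes $c$, so it sends $\rho_{kw}$ to $\rho_{ku}$.

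The derivation $\delta=\phi\sigma_{kw}\phi^{-1}$ kills $W'$ and sends $V$ to $-VW'^k$. Hence
$$
\delta W=(1+sV)^{-1}sVW'^kW=sVWW'^{k-1}W .
$$
The coefficient of $s^k$ in $\delta$ thus sends $V$ to $-V(VW)^k$ and $W$ to $(VW)^kW$. So it kills $VW$, and by \eqref{eq:basis} it equals $\sigma_{ku}$.\done

Every direction $u$ with $|u|\ge2$ is a sum $v+w$ of narrower directions with $w\wedge v=1$. So induction on $|u|$ already proves \eqref{eq:cross} for $k=1$. Now suppose $w\wedge v=1$ and $|w|\ge1$. The curve $\lambda_w$ crosses the $v$-lines once, and the insertion is $\lambda_{v+w}$. Hence
\begin{equation}\label{eq:unimod}
[P_v,\bN_w]=M\,\bN_{v+w}.
\end{equation}
This proves \eqref{eq:source}, Negut's formula $Q_u=\bN_u$, and \eqref{eq:intro}. By \cite[Theorem 3.3]{BGLX}, it also proves the symmetrization identity (3.20) of that paper.

\head{Proposition 2.2}
\emph{Formula \eqref{eq:cross} holds for $u=(1,a)$ and every $k$.}

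\head{Proof}
Put $v_j=(0,1)+ju$ and $H_j=P_{v_j}$ for $j\ge0$, and write $\partial=\sigma_{(0,1)}$. The case $k=1$ gives $[H_j,D_a]=MH_{j+1}$. It also gives $[D_a,\bN_u(s)]=0$, because $\lambda_{ku}$ meets no $u$-line.

We have $\partial\lambda_{ku}=\beta_1+\dots+\beta_k$, where $\beta_i$ is $\lambda_{ku}$ with $b_i$ raised by one. With $\beta_0=0$, we also have $\lambda_{(k-j)u}*\lambda_{v_j}=\beta_{k-j+1}-\kappa\beta_{k-j}$ for $1\le j\le k$. Since $\psi_{j+1}-\kappa\psi_j=1$, this yields
$$
\partial\lambda_{ku}=\sum_{j=1}^k\psi_j\,\lambda_{(k-j)u}*\lambda_{v_j}.
$$
By \eqref{eq:psi} and the case $u=(0,1)$, this is the case $i=0$ of
$$
\bN_u(s)^{-1}H_i\,\bN_u(s)=\sum_{j\ge0}h_j[M]\,s^jH_{i+j}.
$$
Repeated commutators with $D_a$ give the same identity for all $i$. Take the logarithm of this conjugation. Since $\log\Omega[Mz]=\sum_kM_kz^k/k$, we get
\begin{equation}\label{eq:H0}
[H_0,P_{ku}]=M_kH_k.
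\end{equation}

The derivations satisfy the parallel identity $[\partial,\sigma_{ku}]=\sigma_{v_k}$. To see this, take $W,V$ from Proposition 1.3 for the pair $u,(0,1)$, so that $\lambda_{v_j}=VW^j$. By \eqref{eq:basis}, the left side sends $W$ to $VW^{k+1}$. It kills $VW^k$, because both compositions give $-V\sum_{i=0}^{2k-1}W^iVW^{2k-i}$. The right side does the same, and $W$ and $VW^k$ generate $\Pi$.

Now put $\cE(\Gamma)=[P_{ku},D[\Gamma]]-M_kD[\sigma_{ku}\Gamma]$. The Jacobi identity, \eqref{eq:H0} and the case $k=1$ give
$$
[H_0,\cE(\Gamma)]=M\cE(\partial\Gamma)+MM_k\,D\big[(\sigma_{v_k}-[\partial,\sigma_{ku}])\Gamma\big]=M\cE(\partial\Gamma).
$$
In particular $[H_0,\cE(\lambda_{1,j})]=M\cE(\lambda_{1,j+1})$. Since $\cE(\lambda_{1,a})=0$, we get $\cE(\lambda_{1,j})=0$ for $j\ge a$.

To descend in $j$, write $\cE(\lambda_{1,j})=D[\Gamma]$ with $\Gamma$ of width $k+1$. Then $[H_0,D[\Gamma]]=MD[\partial\Gamma]$, and $\Phi[\partial\Gamma]=(z_1^{-1}+\dots+z_{k+1}^{-1})\Phi[\Gamma]$. By Proposition 1.1, $\cE(\lambda_{1,j+1})=0$ therefore forces $\cE(\lambda_{1,j})=0$. Proposition 1.4 finishes the proof.\done

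A second induction on $|u|$, using Proposition 2.1, now completes the proof of Theorem 2.1.

Let us connect the $P_{ku}$ with the operators of \cite{BGLX}. Fix a direction $u$ with $|u|\ge1$. For $k\ge2$, that paper defines $Q_{ku}=\frac1M[Q_{ku-w},Q_w]$, where $w\wedge u=1$ and $1\le|w|\le|u|$. The operator $\bG_u$ is the image of $G\in\Lambda$ under the algebra map
$$
\tfrac{\kappa}{\kappa-1}\,h_k[X(1/\kappa-1)]\longmapsto Q_{ku}.
$$
For $G$ of degree $k$ and $u=(m,n)$ this is $\bG_{km,kn}$, with signs as in \cite[(2.19)]{BGLX}. The next statement is known from \cite{N1}. We derive it to fix our normalizations.

\head{Proposition 2.3}
\emph{The operators $\bN_{ku}$, $k\ge1$, commute, and
\begin{equation}\label{eq:QN}
1+(1-\kappa^{-1})\sum_{k\ge1}Q_{ku}s^k=\bN_u(s)\,\bN_u(s/\kappa)^{-1}.
\end{equation}
Hence the map $G\mapsto\bG_u$ sends $(-1)^ke_k$ to $\bN_{ku}$ and $-p_k$ to $P_{ku}$.}

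\head{Proof}
Commutativity follows from \eqref{eq:cross}, since $\lambda_{ku}$ meets no $u$-line. Put $U=\lambda_u$, $\eta_j=U^j(cU)^{k-j}$ for $1\le j\le k$, and $\eta_0=0$. The curve $\lambda_w$ has $k$ positive crossings with the $(ku-w)$-lines. The $j$-th insertion stays in the strip $-1<p\wedge u<1$ and crosses $\mathbb Ru$ upwards at $(j-\frac12)u$, so it is $\eta_j$. Thus $Q_{ku}=D[\eta_1+\dots+\eta_k]$.

Let $B(s)=\sum_{i\ge1}D[U(cU)^{i-1}]s^i$. For $0\le j<k$ we have $\lambda_{ju}*U(cU)^{k-j-1}=\eta_{j+1}-\kappa\eta_j$. Summing with weights $\kappa^{-j}$ gives $\bN_u(s/\kappa)(1-B(s)/\kappa)=1$. Summing with weights $1$ shows that $\bN_u(s)(1-B(s)/\kappa)$ is the left side of \eqref{eq:QN}. This proves \eqref{eq:QN}. The last assertion follows by comparison with $\Omega[sX(1/\kappa-1)]=\Omega[-sX]/\Omega[-sX/\kappa]$.\done

For a curve $\beta$ transverse to the $u$-lines, form the signed alphabet
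$$
Y_\beta=\sum_x\epsilon(x)\,y_x .
$$
A monomial $\prod_xy_x^{j_x}$ acts on $\beta$ by inserting $j_xu$ at each crossing $x$.

\head{Theorem 2.2}
\emph{Let $G\in\Lambda$, and write $G[X+Z]=\sum G'[Z]\,G''[X]$. For every curve $\beta$,
\begin{equation}\label{eq:G}
\bG_u\,D_\beta=\sum D\big[G'[-MY_\beta]\,\beta\big]\,\bG''_u .
\end{equation}
In particular,}
\begin{equation}\label{eq:N}
[\bN_{ku},D_\beta]=\sum_{j=1}^kD\big[h_j[MY_\beta]\,\beta\big]\,\bN_{(k-j)u}\qquad(\bN_0=1).
\end{equation}

\head{Proof}
After a small perturbation, the curve $\prod_xy_x^{j_x}\beta$ has the same crossings as $\beta$, with the same signs. So $\sigma_{ku}$ acts on these curves as multiplication by $p_k[Y_\beta]$. Theorem 2.1 is then \eqref{eq:G} for $G=p_k$, for all these curves at once. Applying it repeatedly gives \eqref{eq:G} for products of power sums. For \eqref{eq:N} take $G=(-1)^ke_k=h_k[-X]$.\done

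\section{The commutator of two arbitrary Negut operators}

To pass from straight curves to all curves we need a Leibniz rule for $D_\gamma$ with only straight pieces inside the bracket. For integers $a_i,\dots,a_j$ with $i<j$, set
$$
\langle a_i,\dots,a_j\rangle=\sum_g\kappa^{g_{i+1}+\dots+g_{j-1}}D_{g_{i+1}-g_i}\cdots D_{g_j-g_{j-1}},
$$
summed over all $g\ge a$ with the same first and last entries as $a$. This is $\kappa^{a_{i+1}+\dots+a_{j-1}}$ times a Negut operator.

Fix a curve $\gamma$ with thresholds $f_0,\dots,f_m$. A \emph{chord} is a pair of lattice points $p=(i,h)$, $p'=(i',h')$ with $0\le i<i'\le m$, where $h=f_0$ if $i=0$ and $h'=f_m$ if $i'=m$. Let $\ell_j$ be the height of the line $pp'$ in column $j$. Put $\ell_j^+=\lfloor\ell_j\rfloor+1$ and $\chi_j=\chi(f_j>\ell_j)$. Define
\begin{align*}
L_{p,p'}&=\kappa^{h}\sum_{j=0}^{i-1}(\chi_j-\chi_{j+1})\,\langle f_0,\dots,f_j,\ell^+_{j+1},\dots,\ell^+_{i-1},h\rangle,\\
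C_{p,p'}&=\langle\lceil\ell_i\rceil,\dots,\lceil\ell_{i'}\rceil\rangle,\\
R_{p,p'}&=\kappa^{h'}\sum_{j=i'+1}^{m}(\chi_j-\chi_{j-1})\,\langle h',\ell^+_{i'+1},\dots,\ell^+_{j-1},f_j,\dots,f_m\rangle,
\end{align*}
except that $L_{p,p'}=1$ if $i=0$ and $R_{p,p'}=1$ if $i'=m$.

A term of $L_{p,p'}$ follows $\gamma$ until it crosses the line, and then follows the line to $p$. The terms of $R_{p,p'}$ do the same from the other end. The operator $C_{p,p'}$ is a power of $\kappa$ times $\bN_{p'-p}$. If $L_{p,p'}$ and $R_{p,p'}$ both have terms, then the line meets the polygon with vertices $(j,f_j)$ weakly to the left of $p$ and weakly to the right of $p'$. So only chords in the convex hull of this polygon matter, and there are finitely many.

\head{Theorem 3.1}
\emph{For every homogeneous operator $T$,}
\begin{equation}\label{eq:chord}
\big[\langle f_0,\dots,f_m\rangle,T\big]=\sum_{(p,p')}L_{p,p'}\,[C_{p,p'},T]\,R_{p,p'}.
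\end{equation}

\head{Proof}
Expand both sides by the ordinary Leibniz rule into terms
$$
\kappa^{g_1+\dots+g_{m-1}}D_{g_1-g_0}\cdots[D_{g_r-g_{r-1}},T]\cdots D_{g_m-g_{m-1}}.
$$
Only finitely many of those that occur act on any given symmetric function, so it suffices to compare multiplicities. Fix $g$ and $r$. On the left the multiplicity is $\chi(g\ge f)$. On the right it is a sum over the chords with $i<r\le i'$, $g_i=h$, $g_{i'}=h'$ and $g_j\ge\ell_j$ for $i\le j\le i'$. Such a chord contributes a product $L(g)R(g)$.

Put $A_j=\chi(g_j\ge f_j)$ and $B_j=\chi(g_j>\ell_j)$. For $i>0$ we have
$$
L(g)=\sum_{j=0}^{i-1}(\chi_j-\chi_{j+1})\prod_{a\le j}A_a\prod_{j<a<i}B_a .
$$
Note that $\chi_0=B_0$ and $\chi_i=1-A_i$. Also $\chi_j(A_j-B_j)=-(1-A_j)B_j$, as one sees by treating $f_j>\ell_j$ and $f_j\le\ell_j$ separately. Summation by parts gives
$$
L(g)=\prod_{0\le a<i}B_a-\sum_{j=1}^i\Big(\prod_{a<j}A_a\Big)(1-A_j)\prod_{j\le a<i}B_a .
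$$
Let $j_0$ and $j_1$ be the first and last indices with $g_j<f_j$. If there are none, put $j_0=\infty$ and $j_1=-\infty$. The last display and its mirror image become
$$
L(g)=\prod_{0\le a<i}B_a-\chi(j_0\le i)\prod_{j_0\le a<i}B_a,\qquad
R(g)=\prod_{i'<a\le m}B_a-\chi(j_1\ge i')\prod_{i'<a\le j_1}B_a .
$$
These also hold for $i=0$ and $i'=m$.

Now let $a_0<r\le a_1$. Exactly one of our chords lies within $[a_0,a_1]$ and has $g$ strictly above its line on $[a_0,i)\cup(i',a_1]$. It is the edge over $[r-1,r]$ of the lower convex hull of the points $(j,g_j)$, $a_0\le j\le a_1$. We apply this to the four terms of $L(g)R(g)$ and obtain
$$
\sum L(g)R(g)=\big(1-\chi(j_0<r)\big)\big(1-\chi(j_1\ge r)\big)=\chi(g\ge f).
$$
\done

\head{Theorem 3.2}
\emph{Let $\gamma$ and $\beta$ be any two curves. For each chord of $\gamma$, write $p'-p=ku$ with $u$ a direction, let $Y_\beta$ be the alphabet of crossings of $\beta$ with the $u$-lines, and put $e=\sum_{i<a<i'}\lceil\ell_a\rceil-\sum_{0<a<m}f_a$. Then
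\begin{equation}\label{eq:general}
[D_\gamma,D_\beta]=\sum_{(p,p')}\ \sum_{j=1}^k\kappa^e\,L_{p,p'}\;D\big[h_j[MY_\beta]\,\beta\big]\;\bN_{(k-j)u}\;R_{p,p'} .
\end{equation}
Moreover, $\frac1M[D_\gamma,D_\beta]$ is}

(a) \emph{a finite combination of Negut operators with coefficients in $\ZZ[\kappa^{\pm1},M]=\ZZ[(qt)^{\pm1},q+t]$;}

(b) \emph{a finite combination of Negut operators with coefficients in $\ZZ[\kappa^{\pm1}][\psi_2^{-1},\psi_3^{-1},\dots]\subset\QQ(qt)$.}

\head{Proof}
Take $T=D_\beta$ in \eqref{eq:chord} and use \eqref{eq:N}. This gives \eqref{eq:general}. By \eqref{eq:skein}, a product of Negut operators is a $\ZZ[\kappa]$-combination of Negut operators. By \eqref{eq:psi}, $\Omega[sMY_\beta]=\prod_x(1+M\psi(sy_x))^{\epsilon(x)}$. So for $j\ge1$ the coefficients of $h_j[MY_\beta]$ lie in $M\,\ZZ[\kappa,M]$, which proves (a).

For (b) it suffices, by \eqref{eq:chord}, to treat $D_\gamma=\bN_{ku}$. For $j\ge2$ we have $Q_{ju}=\frac1M[Q_v,Q_w]$ with $v,w$ directions, so the Jacobi identity gives
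$$
\tfrac1M[Q_{ju},D_\beta]=D\big[[\sigma_v,\sigma_w]\beta\big].
$$
This is an integer combination of Negut operators, and so is $\frac1M[Q_u,D_\beta]$. Finally, \eqref{eq:QN} is equivalent to the recursion $\psi_k\bN_{ku}=\sum_{j=1}^k\kappa^{j-1}Q_{ju}\bN_{(k-j)u}$. Now (b) follows by the Leibniz rule and induction on $k$.\done

\section{The specialization $M=0$ and the limits of the crossing formula}

The parameters $\kappa$ and $M$ are algebraically independent, and $\Omega[-Mz]=1/(1+M\psi(z))$. So we may set $M=0$ in \eqref{eq:Phi} and keep $\kappa$ generic. Let $\nu^2=\kappa$, and put $[d]=(\nu^d-\nu^{-d})/(\nu-\nu^{-1})$.

For a $\QQ(\nu)$-combination $\Gamma$ of curves, write $\overline\Gamma=\Phi[\Gamma]\big|_{M=0}$. From \eqref{eq:Phi} we get
$$
\Phi[\Gamma*\Gamma']=\sum_{A,B}\Phi[\Gamma](z_A)\,\Phi[\Gamma'](z_B)\prod_{a\in A,\,b\in B}\Omega[-Mz_b/z_a],
$$
summed over the splittings of the variables into sets of the appropriate sizes. At $M=0$ this product is commutative. Let $\cP$ be the resulting algebra of the functions $\overline\Gamma$, and let $\mm$ be its ideal of elements of positive width. Define
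\begin{equation}\label{eq:poisson}
\begin{aligned}
\{\overline\Gamma,\overline{\Gamma'}\}&=\tfrac1M\Phi[\Gamma*\Gamma'-\Gamma'*\Gamma]\Big|_{M=0}\\
&=\sum_{A,B}\overline\Gamma(z_A)\,\overline{\Gamma'}(z_B)\sum_{a\in A,\,b\in B}\big(\psi(z_a/z_b)-\psi(z_b/z_a)\big).
\end{aligned}
\end{equation}
This bracket is a derivation in each argument. It takes values in $\mm$ by Theorem 3.2(a) and Proposition 1.1.

For $\gamma$ of degree $r=(m,n)$, let $a(\gamma)=\sum_i(f_i-in/m)\in\frac12\ZZ$. This is the signed area between the polygon of thresholds and the segment $[0,r]$. Put $\widehat\gamma=\kappa^{a(\gamma)}\overline\gamma$ and $\xi_r=\widehat{\lambda_r}$. With $p=(i,f_i)$, relation \eqref{eq:skein} becomes
\begin{equation}\label{eq:hatskein}
\widehat\gamma-\widehat{\gamma^+}=\nu^{r\wedge p}\;\widehat{\gamma'}\,\widehat{\gamma''}.
\end{equation}
Say that $\gamma$ \emph{deviates} at a lattice point $p$ if $\gamma$ and $\lambda_r$ pass on different sides of $p$. Let $\omega(p)=1$ if $\gamma$ passes below such a point, and $\omega(p)=-1$ if it passes above. Moving $\gamma$ to $\lambda_r$ one lattice point at a time gives
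\begin{equation}\label{eq:second}
\widehat\gamma\equiv\xi_r+\sum_p\omega(p)\,\nu^{r\wedge p}\,\xi_p\,\xi_{r-p}\pmod{\mm^3},
\end{equation}
summed over the deviations of $\gamma$.

\head{Proposition 4.1}
\emph{The algebra $\cP$ is the polynomial ring over $\QQ(\nu)$ in the $\xi_r$, $|r|\ge1$. For curves $\gamma,\beta$ of degrees $v,w$,}
\begin{equation}\label{eq:first}
\nu\{\widehat\gamma,\widehat\beta\}\equiv[w\wedge v]\;\xi_{v+w}\pmod{\mm^2}.
\end{equation}

\head{Proof}
The $\xi_r$ generate $\cP$ by \eqref{eq:hatskein}. To prove independence, cut $1,\dots,m$ into $l$ consecutive blocks. Define the \emph{residue} of a function by multiplying by $1-\kappa z_{i+1}/z_i$ for all $i,i+1$ in a common block, and then setting $z_{i+1}=z_i/\kappa$ for these $i$.

A product of $l'$ generators is a sum of terms, each a monomial divided by factors $1-\kappa z_j/z_i$. In each term the pairs $(i,j)$ are the edges of $l'$ disjoint directed paths that cover the variables. A term has nonzero residue only if its edges include all the $m-l$ pairs $(i,i+1)$ within blocks. So the residue vanishes if $l'>l$. If $l'=l$, the paths must be the blocks. The residue is then zero unless the widths of the generators are the block sizes. In that case it is a nonzero scalar times a monomial in the $l$ remaining variables, symmetrized over blocks of equal size. The exponents of this monomial are the negatives of the heights of the generators. Hence in any linear relation the products with the fewest factors have zero coefficients, which proves independence.

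For a single block, the residue kills $\mm^2$ and does not kill $\xi_{v+w}$. In \eqref{eq:poisson} only two terms survive: the paths on $A$ and $B$ are consecutive intervals, in one order or the other, and the pole of $\psi$ joins them. Since $(1-\kappa z)\psi(z)=1/(\kappa-1)$ at $z=1/\kappa$, we obtain
$$
\{\overline\gamma,\overline\beta\}\equiv\big(\overline{\beta\gamma}-\overline{\gamma\beta}\big)/(\kappa-1)\pmod{\mm^2}.
$$
The areas of $\gamma\beta$ and $\beta\gamma$ are $a(\gamma)+a(\beta)\pm\frac12\,w\wedge v$. This gives \eqref{eq:first}.\done

Our first application shows that the denominators in Theorem 3.2(b) cannot be removed, and that \eqref{eq:intro} has the least possible number of terms for straight curves.

\head{Theorem 4.1}
(a) \emph{The operator $\frac1M[\bN_{2,2},\bN_{2,0}]$ is not a finite combination of Negut operators with coefficients in $\QQ[\kappa^{\pm1}]$.}

(b) \emph{Let $v,w$ be co-prime pairs of positive width with $d=w\wedge v>0$. Then $\frac1M[Q_v,Q_w]$ is a sum of $d$ Negut operators, and it is not a $\QQ$-linear combination of fewer.}

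\head{Proof}
(a) The curve $\beta=\lambda_{2,0}$ has two positive crossings with the $(1,1)$-lines, and $y_1y_2\beta=\lambda_{4,2}$. So \eqref{eq:N} reads
$$
\tfrac1M[\bN_{2,2},\bN_{2,0}]=D[(y_1+y_2)\beta]\,\bN_{1,1}+(1+\kappa)D[(y_1^2+y_2^2)\beta]+M\,\bN_{4,2}.
$$
If (a) fails, then $M\Phi[\lambda_{4,2}]=\Phi[\Gamma]$ for some $\Gamma$ of degree $(4,2)$ with coefficients in $\QQ[\kappa^{\pm1}]$. Write $\Gamma$ as a polynomial in straight curves, and sort the factors of each product into a fixed order. This gives
$$
\Gamma=\Gamma_0+\sum\theta\;\Gamma_1*(\lambda_v*\lambda_w-\lambda_w*\lambda_v)*\Gamma_2 .
$$
Here $\Gamma_0$ is a combination of sorted products, $\Gamma_1$ and $\Gamma_2$ are products of straight curves, and $\theta\in\QQ[\kappa^{\pm1}]$.

Setting $M=0$ gives $\overline{\Gamma_0}=0$, so $\Gamma_0=0$ by Proposition 4.1. Now divide by $M$, set $M=0$, and take the coefficient of $\xi_{4,2}$. By \eqref{eq:first}, a power of $\nu$ is then a $\QQ[\nu^{\pm1}]$-combination of the $[w\wedge v]$ with $v+w=(4,2)$. But these determinants are even, so every such $[w\wedge v]$ vanishes at $\nu=\sqrt{-1}$. This is a contradiction.

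(b) The segment $\lambda_w$ has $d$ crossings with the $v$-lines, all positive, so \eqref{eq:intro} has $d$ terms. Conversely, let $\frac1M[Q_v,Q_w]=\sum\theta_\alpha D_\alpha$ with $\theta_\alpha\in\QQ$. By Proposition 1.1 we may assume that each $\alpha$ has degree $v+w$. By \eqref{eq:first}, $\sum\theta_\alpha\kappa^{-a(\alpha)}$ is a power of $\nu$ times $[d]$, and this has $d$ distinct monomials.\done

We can now list all the identities of the shape \eqref{eq:source}.

\head{Theorem 4.2}
\emph{Let $\gamma,\beta$ be curves of degrees $v,w$. Then $\frac1M[D_\gamma,D_\beta]$ is a Negut operator if and only if $w\wedge v=1$ and one of the following holds:}

(i) \emph{$\beta=\lambda_w$, and $\gamma$ can be drawn so as to cross the $w$-lines exactly once;}

(ii) \emph{$\gamma=\lambda_v$, and $\beta$ can be drawn so as to cross the $v$-lines exactly once.}

\head{Proof}
The conditions are sufficient by \eqref{eq:intro}. Suppose conversely that $\frac1M[D_\gamma,D_\beta]=D_\alpha$. Then $\alpha$ has degree $u=v+w$, and $\{\overline\gamma,\overline\beta\}=\overline\alpha$. By \eqref{eq:first}, $[w\wedge v]$ is a power of $\nu$. Hence $w\wedge v=1$ and $\nu\{\widehat\gamma,\widehat\beta\}=\widehat\alpha$. Also $\nu\{\xi_v,\xi_w\}=\xi_u$ exactly, by \eqref{eq:unimod}.

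\smallskip
\emph{Step 1: the quadratic terms.} For $p$ with $v\wedge p<0$ and $0<|p|<|v|$, let $A(p)$ be the coefficient of $\xi_p\xi_{v-p}$ in $\widehat\gamma$. For all other $p$ put $A(p)=0$. By \eqref{eq:second},
$$
A(p)=\chi(\gamma\text{ deviates at }p)\,\nu^{v\wedge p}-\chi(\gamma\text{ deviates at }v-p)\,\nu^{-v\wedge p}.
$$
Define $B$ for $\beta$ and $C$ for $\alpha$ in the same way. A lattice point $r$ with $u\wedge r<0$ and $0<|r|<|u|$ has the form $r=iw-jv$ with $i\ge1$ and $j\ge0$. Call $i+j$ its \emph{level}. Each level contains at most one such point. The exponents of $\nu$ in $A(r)$, $B(r)$ and $C(r)$ are $\pm i$, $\pm j$ and $\pm(i+j)$. We compare the coefficients of $\xi_r\xi_{u-r}$ in $\nu\{\widehat\gamma,\widehat\beta\}=\widehat\alpha$, using \eqref{eq:first}. This gives
\begin{equation}\label{eq:ABC}
C(r)=[j+1]A(r)+[i]B(r-v)-[j]A(r-w)-[i-1]B(r).
\end{equation}

If $A=B=0$, both curves are straight and we are done. Otherwise choose $r=iw-jv$ of maximal level such that $A(r)\ne0$ or $B(r-v)\neq0$. The first alternative requires $0<|r|<|v|$, and the second requires $|v|<|r|<|u|$.

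Suppose $A(r)\ne0$. Since $|r+w|>|w|$, we have $B(r+w)=0$. So by maximality \eqref{eq:ABC} gives $C(r+w)=-[j]A(r)$. The exponents on the left are $\pm(i+j+1)$, while those on the right have absolute value at most $i+j-1$. Hence $j=0$. The points of lower level are then $w,2w,\dots$, all of width less than $|v|$. So $B=0$, and $A$ is supported on multiples of $w$.

Suppose $B(r-v)\ne0$. Since $|r-v-w|<0$, we get in the same way $C(r-v)=-[i-1]B(r-v)$. Comparing exponents gives $i=1$. The points of lower level are then $w,w-v,\dots$, all of width greater than $|v|$. So $A=0$, and $B$ is supported on the points $w-v,w-2v,\dots$.

In both cases one curve is straight. Let $s$ be its degree, and let the other curve be $\eta$, of degree $s'$. We have shown that the deviations of $\eta$ form two sets
$$
I\subset\{s,2s,\dots\},\qquad J\subset\{s'-s,\,s'-2s,\dots\}.
$$
They lie on two adjacent lattice lines parallel to $s$. Equation \eqref{eq:ABC} now reduces to $C(r)=A(r)$ in the first case and to $C(r)=B(r-v)$ in the second. So the deviations of $\alpha$ are exactly $I$ and $J+s$.

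\smallskip
\emph{Step 2: the order of the deviations.} No column contains two deviations of $\eta$. Suppose that all of $I$ lies to the left of all of $J$. Then $\eta$ can be drawn close to the first lattice line until it has passed $I$, and close to the second one afterwards. It crosses the $s$-lines once, as required.

Suppose instead that the leftmost point $p$ of $J$ lies to the left of the rightmost point $p'$ of $I$. Apply \eqref{eq:hatskein} at each deviation. This writes $\widehat\eta$ as a sum over the subsets $S\subset I\cup J$. The term of $S$ is, up to sign and a power of $\nu$, the product of the pieces between consecutive points of $S\cup\{0,s'\}$, each piece having the thresholds of $\lambda_{s'}$. The open strip between the two lines contains no lattice points. So a piece joining the two lines is straight, and gives a single generator $\xi_r$ with $r\wedge s=\pm1$. A piece along one line gives a polynomial in $\xi_s,\xi_{2s},\dots$ without constant term.

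Call $\xi_r$ \emph{backward} if $r\wedge s=-s'\wedge s$. Backward generators arise only from pieces that run from a point of $J$ to a point of $I$. So those in $\widehat\eta$ have width at most $|p'-p|$. The generator $\xi_{p'-p}$ does occur, because the monomial $\xi_p\,\xi_{p'-p}\,\xi_{s'-p'}$ comes only from $S=\{p,p'\}$.

By Theorem 2.1, the derivation $\{\xi_s,\cdot\}$ kills each $\xi_{ks}$. It sends $\xi_r$ to a nonzero multiple of $\xi_{r+s}$ when $r\wedge s=\pm1$. Hence $\widehat\alpha=\pm\nu\{\xi_s,\widehat\eta\}$ involves the backward generator $\xi_{p'-p+s}$. But the same expansion applies to $\alpha$, with the sets $I$ and $J+s$. It shows that the backward generators in $\widehat\alpha$ have width at most $|p'-p|-|s|$. This contradiction completes the proof.\done

\head{Remark 4.1}
We have not classified the pairs with $[D_\gamma,D_\beta]=0$. By \eqref{eq:first} their degrees must be parallel, and \eqref{eq:general} computes the commutator of any given pair.

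\section{APPENDIX}

\centerline{\textbf{The commutator $D_aD_b-D_bD_a$}}\medskip

We prove the case $u=(1,a)$, $k=1$, $\beta=\lambda_{1,b}$ of Theorem 2.1. This is the width one case of the formula in \cite{N2}. Put $D(z)=\sum_kD_kz^k$. Applying \eqref{eq:Dk} twice gives
$$
\Omega[Mz_2/z_1]\,D(z_1)D(z_2)F[X]=F[X+\tfrac M{z_1}+\tfrac M{z_2}]\,\Omega[-z_1X]\,\Omega[-z_2X].
$$
The product on the left makes sense, because $D(z_2)F$ has only finitely many negative powers of $z_2$. The right side is symmetric in $z_1$ and $z_2$. Comparing the coefficients of $z_1^az_2^b$ and $z_1^bz_2^a$, and using \eqref{eq:psi}, we get
$$
D_aD_b+M\sum_{j\ge1}\psi_jD_{a+j}D_{b-j}=D_bD_a+M\sum_{j\ge1}\psi_jD_{b+j}D_{a-j}.
$$
By \eqref{eq:Dgamma}, the sum on the left is $\sum_{f>a}D_{f,\,a+b-f}$, and the sum on the right is $\sum_{f>b}D_{f,\,a+b-f}$. Therefore
\begin{equation}\label{eq:quad}
[D_a,D_b]=\operatorname{sgn}(a-b)\;M\sum_{f=\min(a,b)+1}^{\max(a,b)}D_{f,\,a+b-f}.
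\end{equation}

On the other hand, the segment from $(0,0)$ to $(1,b)$ crosses the $(1,a)$-lines at the points $\tau(1,b)$, where $0<\tau<1$ and $\tau(a-b)\in\ZZ+\frac12$. Each crossing has sign $\operatorname{sgn}(a-b)$. After the insertion of $(1,a)$, the curve meets column $1$ at height $a-\tau(a-b)$. These heights are the half-integers between $a$ and $b$. So the right side of \eqref{eq:quad} is $MD[\sigma_{(1,a)}\lambda_{1,b}]$, as required.

\end{document}
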